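\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\J}{\mathbf J}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inward Cusps and Bi-Sobolev Deformations]{A Characterization of the Inward Cusps\\ Created and Flattened by\\ Bi-Sobolev Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Onninen and Zhu showed that a ball in $\R^n$, $n\ge3$, with an inward cusp of profile $u(t)=\exp(1-t^{-\alpha})$ has the bi-conformal energy type of the round ball exactly when $\alpha<n$. We solve this mapping problem for every nondecreasing continuous profile and every pair of Sobolev exponents of the deformation and its inverse. For bi-conformal energy the criterion is $\int_0^1t^{n-1}\log^+(1/u)\,dt<\infty$. At the critical exponent $n-1$ for the inverse the logarithm becomes an iterated logarithm, which settles their borderline question on the slit ball. We also treat all solids of revolution with chord-arc meridian, and cusps with convex cross-sections and no symmetry. For the latter, bi-conformal equivalence with the ball depends only on the second smallest width of the cross-sections.
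\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the existence of homeomorphisms $h$ from the unit ball $\BB\subset\R^n$ onto a given bounded domain $\Y$ such that both $h$ and $f=h^{-1}$ have prescribed Sobolev regularity. Throughout, $n\ge3$.

\subsection{Bi-Sobolev Deformations}
\begin{definition}
Let $1\le p,q\le\infty$. A bounded domain $\Y\subset\R^n$ is a \emph{$(q,p)$-ball} if there is a homeomorphism $h$ of $\BB$ onto $\Y$ with
\[
h\in\W^{1,q}(\BB,\R^n)\qquad\text{and}\qquad f=h^{-1}\in\W^{1,p}(\Y,\R^n).
\]
\end{definition}
Here $\W^{1,\infty}$ refers to boundedness of the weak derivative. For $p=q=n$ such an $h$ is a \emph{mapping of bi-conformal energy} \cite{IOZ1}. Quasiconformal mappings between bounded domains are of this kind.

\subsection{Ball with Inward Cusp}
We write points as $y=(t,x)\in\R\times\R^{n-1}$ and put $\rho=|x|$. A \emph{profile} is any continuous nondecreasing function $u\colon[0,1]\to[0,\infty)$ with $u(0)=0$. It defines the domain
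\[
\BB_u=\BB\setminus\{(t,x)\colon 0\le t\le1,\ |x|\le u(t)\}.
\]
No smoothness, convexity, doubling or positivity of $u$ is required. The profile $u\equiv0$ gives the ball with a radial slit.

\subsection{Earlier Results}
By a theorem of Gehring and V\"ais\"al\"a \cite{GV}, no quasiconformal mapping of $\BB$ creates an inward cusp. Mappings of bi-conformal energy can do so. The main theorem of Iwaniec, Onninen and Zhu \cite{IOZ1} concerns $u(t)=\exp(1-t^{-\alpha})$. It says that $\BB_u$ is an $(n,\infty)$-ball if $\alpha<n$, and is not an $(n,p)$-ball if $\alpha\ge n$ and $p>n-1$. They also showed that the slit ball is a $(q,\infty)$-ball for $q<n$ and an $(\infty,p)$-ball for $p<n-1$, but not an $(n,p)$-ball for $p>n-1$. The case $p=n-1$ was left open there.

The same authors obtained sharp results on cusps under other bi-Sobolev energies in \cite{IOZ2}. We have not been able to consult the full text of that paper. To our knowledge it concerns the power profiles $t^\beta$, and we claim no priority for that special case.

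\subsection{Main Result}
For bi-conformal energy the answer is as follows.

\begin{theorem}\label{thm:conf}
Let $u$ be a profile. There is a mapping of bi-conformal energy from $\BB$ onto $\BB_u$ if and only if
\[
\int_0^1t^{n-1}\log^+\frac1{u(t)}\,dt<\infty .
\]
\end{theorem}

This is one case of a criterion covering all exponents.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $u$ be a profile, let $1\le p,q\le\infty$, and put $\xi(t)=\max\{1,t/u(t)\}\in[1,\infty]$.
\begin{itemize}
\item[(a)] If $q<n$ or $p<n-1$, then $\BB_u$ is a $(q,p)$-ball.
\item[(b)] If $q\ge n$ and $p\ge n-1$ are not both infinite, then $\BB_u$ is a $(q,p)$-ball if and only if
\begin{equation}\label{eq:main}
\int_0^1t^{n-1}\,\Phi(\xi(t))\,dt<\infty,
\end{equation}
where
\[
\Phi(\xi)=\begin{cases}
\log\log(e\xi),& q=n,\ p=n-1,\\
\log\xi,& q=n,\ p>n-1,\\
\big(\log(e\xi)\big)^{\frac{q-n}{q-1}},& q>n,\ p=n-1,\\
\xi^{\frac{(p+1-n)(q-n)}{p+q-n}},& q>n,\ p>n-1 .
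\end{cases}
\]
If $p$ or $q$ is infinite, the exponents are understood as limits.
\item[(c)] $\BB_u$ is an $(\infty,\infty)$-ball if and only if $\xi$ is bounded.
\end{itemize}
\end{theorem}

Substituting particular profiles gives the following. The first item answers the borderline question of \cite{IOZ1}.

\begin{corollary}\leavevmode
\begin{itemize}
\item[(i)] The slit ball is not an $(n,n-1)$-ball.
\item[(ii)] If $u(t)=\exp(-t^{-n}\log^{-\beta}\frac1t)$ for small $t$, then $\BB_u$ is an $(n,n)$-ball exactly when $\beta>1$.
\item[(iii)] If $u(t)=\exp(-\exp(t^{-\alpha}))$, $\alpha>0$, then $\BB_u$ is an $(n,n-1)$-ball exactly when $\alpha<n$.
\item[(iv)] If $u(t)=\exp(1-t^{-\alpha})$, $\alpha>0$, and $n<q<\infty$, then $\BB_u$ is a $(q,n-1)$-ball exactly when $\alpha<n(q-1)/(q-n)$.
\end{itemize}
\end{corollary}

\subsection{Solids of Revolution}
We derive the Main Theorem from a result in which the boundary need not be monotone, or even a graph. Set
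\[
\J=\{(t,0)\colon-1<t<0\},\qquad \delta(y)=\dist(y,\J).
\]
We call the endpoints of $\J$ \emph{poles}, and regard $\J$ also as a subset of the $(t,\rho)$-plane. A \emph{chord-arc meridian} is a Jordan domain $\Omega\subset\{\rho>0\}$ whose boundary contains $\J$ and is a chord-arc curve, that is, a bi-Lipschitz image of a circle. The rest of $\partial\Omega$ is allowed to touch the axis. Rotation produces the domain
\[
\Y_\Omega=\{(t,x)\colon(t,|x|)\in\Omega\}\cup\J .
\]
Fix an integer $k_0\le0$ with $\delta\le2^{1-k_0}$ on $\Y_\Omega$. For $k\ge k_0$ let
\begin{gather*}
Y_k=\{y\in\Y_\Omega\colon 2^{-k}<\delta(y)\le2^{1-k},\ \rho<2^{-k}\},\\
M_k=\max\big\{1,\ 2^{kn/p}\,\|2^{-k}/\rho\|_{L^p(Y_k)}\big\}.
\end{gather*}
Thus $M_k$ measures how closely the domain surrounds the axis at distance $2^{-k}$ beyond the poles.

For a nonnegative sequence $\lambda=(\lambda_k)_{k\ge k_0}$ and $0<s<\infty$ we write $\lambda\in\ell_*^s$ if $\sum2^{-kn}\lambda_k^s<\infty$. We write $\lambda\in\ell_*^\infty$ if $\lambda$ is bounded, and $\lambda\in\ell_*^0$ if $\sum2^{-kn}\log^+\lambda_k<\infty$.

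\begin{theorem}\label{thm:rev}
Let $\Omega$ be a chord-arc meridian and $1\le p,q\le\infty$. If $q<n$, then $\Y_\Omega$ is a $(q,p)$-ball. If $q\ge n$, then $\Y_\Omega$ is a $(q,p)$-ball if and only if
\[
(M_k)\in\ell_*^\gamma,\qquad\text{where}\quad\frac1\gamma=\frac1p+\frac1{q-n}\quad(\gamma=0\text{ for }q=n).
\]
\end{theorem}

For example, the nonmonotone function $u(t)=\min\{t,|t-\frac12|\}$ satisfies the condition of Theorem \ref{thm:conf}. Yet $1/\rho$ belongs to $L^p$ near the neck $(\frac12,0)$ only for $p<n$, so the corresponding domain is not an $(n,n)$-ball. Hence monotonicity cannot simply be omitted from Theorem \ref{thm:conf}.

\subsection{Cusps without Symmetry}
Let $K_t\subset\R^{n-1}$, $0\le t\le1$, be an increasing family of compact convex sets, Lipschitz in the Hausdorff metric, with $K_0=\{0\}$. The sets may have empty interior. Put
\[
K=\{(t,x)\colon0\le t\le1,\ x\in K_t\},\qquad \Y_K=\{|t|<1,\ |x|<R_0\}\setminus K,
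\]
where $K_1\subset\{|x|<R_0\}$. We use a cylinder here so that the cusp leaves the body through a flat face. Define
\[
w(t)=\inf_\Pi\ \max_{x\in K_t}\dist(x,\Pi),
\]
where $\Pi$ runs over the affine subspaces of $\R^{n-1}$ of dimension $n-3$. For an ellipsoid this is the \emph{second smallest} semi-axis. For $n=3$ it is the circumradius.

\begin{theorem}\label{thm:convex}\leavevmode
\begin{itemize}
\item[(a)] Let $n-1<p\le\infty$. Then $\Y_K$ is an $(n,p)$-ball if and only if
\begin{equation}\label{eq:w}
\int_0^1t^{n-1}\log^+\frac1{w(t)}\,dt<\infty .
\end{equation}
\item[(b)] Let $n=3$ and $1\le p,q\le\infty$. Then $\Y_K$ is a $(q,p)$-ball if and only if $\BB_w$ is one.
\end{itemize}
\end{theorem}

Part (a) removes rotational symmetry in the range of exponents of the main theorem of \cite{IOZ1}. We do not characterize nonsymmetric cusps for the remaining exponents when $n\ge4$.

\subsection{Methods}
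As in \cite{IOZ1}, we apply the Sobolev embedding on spheres to both $h$ and $f$. In place of boundary values we use a linking argument inside the domain; related topological obstructions occur in \cite{GV,IO}. Maz'ya's truncation method \cite{Ma} then lets us add the contributions of all scales. The constructions combine a radial squeezing with Tukia's extension theorem \cite{Tu} or, for convex sections, with the gradient flow of Lieberman's regularized distance \cite{Li}. A chord-arc condition plays a comparable role in V\"ais\"al\"a's work on cylindrical quasiballs \cite{Va}.

\section{Prerequisites}
The letters $c,C$ denote positive constants. They may depend on the exponents, the domain and the mappings at hand, but not on $k$ or on the point. We write $a\approx b$ if $ca\le b\le Ca$.

A domain $\{|x|<R,\ \alpha(x)<t<\beta(x)\}$ with Lipschitz $\alpha,\beta$ and $\inf(\beta-\alpha)>0$ is bi-Lipschitz equivalent to $\BB$, and may replace $\BB$ in a construction. All homeomorphisms we construct are locally bi-Lipschitz in their open domains, so only the integrability of their derivatives has to be checked.

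We use the Sobolev--Morrey embedding in the following form; compare \cite[Lemma 2.19]{HK}.

\begin{lemma}\label{lem:morrey}
Let $1\le j<p<\infty$. Let $\Sigma$ be a $j$-dimensional ball or sphere of radius $s$, or a cap of such a sphere of angular radius at least $\pi/3$. Then every continuous $v\in\W^{1,p}(\Sigma)$ satisfies
\[
(\diam v(\Sigma))^p\le C(j,p)\,s^{p-j}\int_\Sigma|Dv|^p .
\]
\end{lemma}

The constant is uniform over caps, since two points of a cap are joined within it by a chain of boundedly many caps of angular radius $\pi/3$.

\begin{lemma}[Tukia {\cite[Theorem A]{Tu}}]\label{lem:tukia}
A bi-Lipschitz homeomorphism between planar chord-arc curves extends to a bi-Lipschitz homeomorphism between the closed domains they bound.
\end{lemma}

Such boundary maps are obtained by dividing both curves into the same finite number of arcs and matching these proportionally to length.

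Let $\Lambda=(T,R)\colon\overline\Omega\to\overline{\Omega'}$ be a bi-Lipschitz homeomorphism between chord-arc meridians which is the identity on $\J$. Its \emph{rotation} is the homeomorphism $G\colon\Y_\Omega\to\Y_{\Omega'}$ given by $G(t,\rho\omega)=(T,R\omega)$, $|\omega|=1$. It acts as $\Lambda$ in meridian planes and stretches the orthogonal directions by $R/\rho$. Therefore
\begin{equation}\label{eq:rot}
\delta\circ G\approx\delta,\qquad|DG|\le C+R/\rho,\qquad|DG^{-1}|\circ G\le C+\rho/R .
\end{equation}
Near a point of $\J$ we have $R=\delta\circ G\approx\delta=\rho$, so $G$ is locally bi-Lipschitz there too.

The next two lemmas give all our nonexistence results.

\begin{definition}
A bounded domain $\Y$ is \emph{axial} if it meets the axis $\{x=0\}$ exactly in $\J$ and has the following property. There are $c_0>0$ and a set $\Gamma\subset\Y$ with more than one point such that, for each $y\in\Y$, some connected set $\Gamma_y\subset\Y$ contains $\Gamma\cup\{y\}$ and satisfies $\delta\ge c_0\,\delta(y)$ on $\Gamma_y$.
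\end{definition}

Given a homeomorphism $h$ of $\BB$ onto an axial domain $\Y$, with inverse $f$, put
\begin{gather*}
E_k=\{y\in\Y\colon\delta(y)>2^{-k}\},\qquad\Delta_k=\dist\big(f(E_k),f(\J)\big),\\
\lambda_k=\max\{1,2^{-k}/\Delta_k\}.
\end{gather*}
If $E_k$ is empty, then $\Delta_k=\infty$ and $\lambda_k=1$.

\begin{lemma}\label{lem:sep}
If $h\in\W^{1,q}(\BB,\R^n)$ with $n\le q\le\infty$, then $(\lambda_k)\in\ell_*^{q-n}$.
\end{lemma}

\begin{proof}
If $q=\infty$, then $h$ is Lipschitz and $\Delta_k\ge c2^{-k}$. Let $q<\infty$. Fix $\varepsilon>0$ such that $4\varepsilon$ is less than both $\diam f(\J)$ and $\diam f(\Gamma)$. In particular $2\varepsilon<1$. Define
\[
v_k=\min\big\{\max\{\delta\circ h,\ c_02^{-k-1}\},\ c_02^{-k}\big\},\qquad e_k=\int_\BB|\nabla v_k|^q .
\]
The gradients $\nabla v_k$ vanish almost everywhere outside the disjoint sets $\{c_02^{-k-1}<\delta\circ h<c_02^{-k}\}$. Hence $\sum e_k\le\int_\BB|Dh|^q<\infty$.

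Suppose $\Delta_k<\varepsilon$. Take $a\in f(\J)$ and $y\in E_k$ with $|a-f(y)|<\varepsilon$, and let $|a-f(y)|<s<2\varepsilon$. Each of the connected sets $f(\J)$ and $f(\Gamma_y)$ meets $B(a,s)$ and has diameter greater than $2s$. So both meet $\Sigma_s=\partial B(a,s)\cap\BB$, and $v_k$ has oscillation $c_02^{-k-1}$ on $\Sigma_s$.

The set $\Sigma_s$ is a sphere or a cap of angular radius at least $\pi/3$. Indeed, if $|\omega|=1$ and $\langle a,\omega\rangle\le-|a|/2$, then $|a+s\omega|^2\le|a|^2-|a|s+s^2<1$. By Lemma \ref{lem:morrey},
\[
2^{-kq}s^{n-1-q}\le C\int_{\Sigma_s}|\nabla v_k|^q
\]
for almost every such $s$. Integrating and letting $|a-f(y)|\to\Delta_k$ gives
\[
2^{-kq}\int_{\Delta_k}^{2\varepsilon}s^{n-1-q}\,ds\le Ce_k .
\]
Thus every $\Delta_k$ is positive and every $\lambda_k$ is finite. If $2^{-k}<\varepsilon$ and $\lambda_k>1$, the last estimate applies. Its left side is at least $c2^{-kn}\lambda_k^{q-n}$ when $q>n$, and at least $2^{-kn}\log\lambda_k$ when $q=n$. Summation finishes the proof.
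\end{proof}

\begin{lemma}\label{lem:link}
Let $P\subset\R^{n-1}$ be a convex body with $0$ in its interior, and suppose that $\Sigma=\{t\}\times\partial P\subset E_k$. If $\psi\colon\Sigma\to\Sigma$ is continuous and null-homotopic, then
\[
\max_\Sigma|f-f\circ\psi|\ge\Delta_k\ge2^{-k}/\lambda_k .
\]
In particular, $\diam f(\Sigma)\ge2^{-k}/\lambda_k$.
\end{lemma}

\begin{proof}
Otherwise the points $(1-s)f(y)+sf(\psi(y))$, with $y\in\Sigma$ and $0\le s\le1$, all lie in $\BB\setminus f(\J)$. Applying $h$, we get a homotopy from the inclusion of $\Sigma$ to $\psi$ which avoids the axis. Compose it with $(t,x)\mapsto x/|x|$. It follows that a homeomorphism of $\Sigma$ onto $\mathbb S^{n-2}$ is null-homotopic, which is false. For the last assertion take $\psi$ constant.
\end{proof}

Conversely, all the compression permitted by Lemma \ref{lem:sep} is achieved by a radial map.

\begin{lemma}\label{lem:squeeze}
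Let $n\le q\le\infty$, $A\ge1$, and let $(\lambda_k)\in\ell_*^{q-n}$ be any sequence with $\lambda_k\ge1$. There is a Lipschitz radial homeomorphism $S$ of $\R^n$, locally bi-Lipschitz off the origin and equal to the identity for $|z|\ge\frac12$, such that
\begin{itemize}
\item[(i)] $|DS(z)|\le C/\lambda_k$ for almost every $z$ with $|z|\le A2^{-k}$;
\item[(ii)] $|DS^{-1}|$ is a radial function in $L^q(B(0,\frac12))$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<s\le\frac12$ put
\[
\mu(s)=\max\{\lambda_k\colon s\le A2^{-k}\},\qquad r(s)=c_1\int_0^s\frac{d\tau}{\mu(\tau)},
\]
where $c_1\ge1$ is chosen so that $r(\frac12)=\frac12$. Since $\mu$ is nonincreasing, $r$ is convex and
\[
\frac1{2\mu(s/2)}\le\frac{r(s)}s\le r'(s)=\frac{c_1}{\mu(s)}\qquad\text{almost everywhere.}
\]
Let $S(z)=r(|z|)z/|z|$ for $|z|\le\frac12$. This gives (i) when $A2^{-k}\le\frac12$, and the finitely many other $k$ only affect $C$.

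The function $\phi=r^{-1}$ is concave, so $|DS^{-1}(z)|=\phi(|z|)/|z|$. This is bounded if $q=\infty$. For $q<\infty$, Fubini's theorem gives
\begin{align*}
\int_0^{1/2}\phi(\tau)^q\tau^{n-1-q}\,d\tau&=q\int_0^{1/2}s^{q-1}\int_{r(s)}^{1/2}\tau^{n-1-q}\,d\tau\,ds\\
&\le C+C\int_0^{1/2}s^{n-1}\Psi(\mu(s/2))\,ds,
\end{align*}
where $\Psi(\mu)=\mu^{q-n}$ if $q>n$ and $\Psi(\mu)=\log\mu$ if $q=n$. The last integral is at most $\sum_k(2A2^{-k})^n\Psi(\lambda_k)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:rev}}
By Lemma \ref{lem:tukia} there is a bi-Lipschitz map of $\overline\Omega$ onto $[-1,0]\times[0,1]$ which is the identity on $\J$. Its rotation $G$ maps $\Y_\Omega$ onto the cylinder $\mathbf C=\{-1<t<0,\ |x|<1\}$. Here $R=\delta\circ G\approx\delta\ge\rho$, so \eqref{eq:rot} gives
\begin{equation}\label{eq:G}
|DG|\le C\delta/\rho,\qquad|DG^{-1}|\le C .
\end{equation}

\subsection{The nonexistence part of Theorem \ref{thm:rev}}
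Suppose that $\Y_\Omega$ is a $(q,p)$-ball with $q\ge n$. If $p<n-1$, then direct integration shows that $(M_k)$ is bounded, and there is nothing to prove. Let $p\ge n-1$.

The cylinder $\mathbf C$ is axial: take $\Gamma=\mathbf C\cap\{\rho=\frac12\}$ and join $y$ to it by a radial segment. As $\delta\circ G\approx\delta$, the domain $\Y_\Omega$ is axial too. Lemma \ref{lem:sep} gives $(\lambda_k)\in\ell_*^{q-n}$.

The set $Y_k\subset E_k$ is a union of $(n-2)$-spheres $\Sigma_{t,\rho}=\{t\}\times\{|x|=\rho\}$. For $p<\infty$, Lemmas \ref{lem:link} and \ref{lem:morrey} show that almost all of them satisfy
\[
(2^{-k}/\lambda_k)^p\le(\diam f(\Sigma_{t,\rho}))^p\le C\rho^{p-n+2}\int_{\Sigma_{t,\rho}}|Df|^p .
\]
Multiply by $\rho^{n-2-p}$ and integrate in $(t,\rho)$ to get
\[
\lambda_k^{-1}\|2^{-k}/\rho\|_{L^p(Y_k)}\le C\|Df\|_{L^p(Y_k)} .
\]
The sets $Y_k$ are disjoint, so $(M_k/\lambda_k)\in\ell_*^p$. For $p=\infty$ the same conclusion follows from $\diam f(\Sigma_{t,\rho})\le\pi\rho\|Df\|_\infty$.

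Now $M_k=\lambda_k\cdot(M_k/\lambda_k)$. If $q>n$, H\"older's inequality gives $(M_k)\in\ell_*^\gamma$. If $q=n$, take logarithms and use $\ell_*^p\subset\ell_*^0$. \qed

\subsection{The existence part of Theorem \ref{thm:rev} for $q\ge n$}
Suppose that $(M_k)\in\ell_*^\gamma$. Put $\lambda_k=M_k$ if $q=n$ or $p=\infty$, and $\lambda_k=M_k^{1-\gamma/p}$ otherwise. In every case
\[
\lambda_k\ge1,\qquad(\lambda_k)\in\ell_*^{q-n},\qquad(M_k/\lambda_k)\in\ell_*^p .
\]
A point $y\in Y_k$ has $\rho<\delta(y)$, so its nearest point in $\overline\J$ is a pole. Hence $G(y)$ lies within $A2^{-k}$ of a pole, for a fixed $A\ge1$.

Take $S$ from Lemma \ref{lem:squeeze}. Let $S_0\colon\mathbf C\to\mathbf C$ act as $S$, translated, in the two disjoint half-balls of radius $\frac12$ about the poles, and as the identity elsewhere. Set $f=S_0\circ G$. By \eqref{eq:G} and Lemma \ref{lem:squeeze}(ii), the inverse $h=G^{-1}\circ S_0^{-1}$ belongs to $\W^{1,q}(\mathbf C,\R^n)$.

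Outside $\bigcup Y_k$ we have $\delta\le2\rho$, so $|Df|\le C$ there. On $Y_k$ we have $|Df|\le C2^{-k}/(\lambda_k\rho)$, whence
\[
\|Df\|_{L^p(Y_k)}\le C2^{-kn/p}M_k/\lambda_k .
\]
Thus $f\in\W^{1,p}(\Y_\Omega,\R^n)$. \qed

\subsection{The existence part of Theorem \ref{thm:rev} for $q<n$}
Choose a compact arc $\alpha\subset\partial\Omega\cap\{\rho>0\}$ and let $Q=(-2,1)\times(0,1)$. Lemma \ref{lem:tukia} gives a bi-Lipschitz map $(T,R)\colon\overline\Omega\to\overline Q$ which is the identity on $\J$ and takes $\alpha$ onto the three sides of $Q$ other than its base. Let $G_1$ be its rotation.

The segment from $(t,\rho)\in\Omega$ to $(t,0)$ meets $\partial\Omega$. For small $\rho$ it does so outside $\alpha$, at a point where $R=0$. Therefore $R\le C\rho$ throughout $\Omega$, and $DG_1$ is bounded.

We now contract the two slits of $\Y_Q$ by the map used in \cite[Section 5]{IOZ1}:
\[
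F(T,z)=\begin{cases}(T|z|,\,z),&T>0,\\(T,z),&-1\le T\le0,\\(-1+(T+1)|z|,\,z),&T<-1.\end{cases}
\]
Then $f=F\circ G_1$ has bounded derivative and maps $\Y_\Omega$ onto
\[
\X=\{(s,z)\colon|z|<1,\ -1-|z|<s<|z|\}.
\]
Where $-1\le s\le0$ we have $|z|\approx\delta\ge\rho$, so $h=f^{-1}$ has bounded derivative there. On the rest of $\X$, the derivative of $h$ in meridian planes is at most $C/|z|$, and the stretch in the orthogonal directions is $\rho/|z|\le C/|z|$. Consequently
\[
\int_\X|Dh|^q\le C+C\int_{|z|<1}|z|^{1-q}\,dz<\infty ,
\]
because $z\in\R^{n-1}$ and $q<n$. \qed

\section{Proof of Theorems \ref{thm:conf} and \ref{thm:main}}\label{sec:main}
Extend $u$ by zero to $t<0$. The meridian of $\BB_u$ is bounded by a circular arc and by the graph of $u$ over $[-1,t_0]$, where $t_0>0$ and $t_0^2+u(t_0)^2=1$. By monotonicity, $t+\rho$ is a bi-Lipschitz parameter on the graph, as in \cite{KZ}. At $(-1,0)$ the two arcs are perpendicular. At the other end the graph lies in the quadrant $\{t\le t_0,\ \rho\le u(t_0)\}$, while the circular arc leaves in the direction $(-u(t_0),t_0)$, which points out of that quadrant. So the meridian is chord-arc and Theorem \ref{thm:rev} applies. Part (a) follows, since $(M_k)$ is bounded for $p<n-1$.

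Let $q\ge n$ and $p\ge n-1$. Put $\xi_k=\xi(2^{-k})$ and
\[
g(\xi)=\xi^{1-\frac{n-1}p}\quad\text{if }p>n-1,\qquad g(\xi)=(\log(e\xi))^{1/p}\quad\text{if }p=n-1 .
\]
We claim that
\begin{equation}\label{eq:Mk}
c\,g(\xi_{k-1})\le M_k\le C\,g(\xi_{k+1}),\qquad k\ge1 .
\end{equation}
On $Y_k$ we have $t>0$ and $\delta(y)=|y|$. A point of $Y_k$ with $\rho<2^{-k-1}$ has $t>2^{-k-1}$, and so $\rho>u(2^{-k-1})$. Hence
\[
Y_k\subset\{0<t\le2^{1-k},\ 2^{-k-1}/\xi_{k+1}\le\rho<2^{-k}\}.
\]
If $\xi_{k-1}<4$, the lower bound in \eqref{eq:Mk} is trivial. Otherwise
\[
Y_k\supset\{2^{-k}<t<\tfrac32\,2^{-k},\ 2^{1-k}/\xi_{k-1}<\rho<2^{-k}\}.
\]
Integrating $\rho^{n-2-p}\,d\rho\,dt$ over these rectangles, or taking the supremum of $1/\rho$ when $p=\infty$, proves \eqref{eq:Mk}. Infinite values are allowed here.

Thus $\BB_u$ is a $(q,p)$-ball if and only if $(g(\xi_k))_{k\ge0}\in\ell_*^\gamma$. By monotonicity of $u$,
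\[
\tfrac12\,\xi_{k-1}\le\xi(t)\le2\xi_k\qquad\text{for }2^{-k}\le t\le2^{1-k}.
\]
For $p=q=\infty$ this proves (c). In case (b) we have $\Phi=g^\gamma$ if $q>n$, and $\Phi$ is a constant multiple of $\log g$ if $q=n$. Since $1+\Phi(2\xi)\le C(1+\Phi(\xi))$, the series $\sum2^{-kn}\Phi(\xi_k)$ converges exactly when \eqref{eq:main} holds. This proves (b).

Theorem \ref{thm:conf} follows because $0\le\log^+(1/u(t))-\log\xi(t)\le\log(1/t)$. \qed

\section{Proof of Theorem \ref{thm:convex}}
Write $m=n-1$. The letter $L$ denotes a positive Lipschitz constant of the family under consideration, so $K_t\subset\overline B(0,Lt)$. The function $w$ is nondecreasing and Lipschitz, and $w(0)=0$.

\subsection{The nonexistence part of Theorem \ref{thm:convex}(a)}
Suppose that $\Y_K$ is an $(n,p)$-ball. We may assume $m<p<\infty$. Choose $R_1<R_0$ with $K_1\subset B(0,R_1)$ and let $\Gamma=\{|t|<1,\ |x|=R_1\}$. The radial segment from $y\in\Y_K$ to $\Gamma$ stays in $\Y_K$, and $\delta\ge\min\{\delta(y),R_1\}$ on its union with $\Gamma$. So $\Y_K$ is axial, and Lemma \ref{lem:sep} gives $(\lambda_k)\in\ell_*^0$. It suffices to prove that
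\begin{equation}\label{eq:wk}
\log^+\frac1{w(2^{1-k})}\le C(k+\log\lambda_k)\qquad\text{for large }k .
\end{equation}

This is clear if $w(2^{1-k})\ge2^{-k}$. Otherwise let $w(2^{1-k})<\beta<2^{-k}$. By Fubini's theorem there is $t\in(2^{-k},2^{1-k})$ such that $f(t,\cdot)$ is of class $\W^{1,p}$ on its slice, with $p$-energy at most $C2^k$.

The set $K_t$ lies within distance $\beta$ of an affine $(m-2)$-plane. Since $0\in K_t$, it lies within $2\beta$ of the parallel linear subspace. So in suitable orthonormal coordinates $x=(x',x'')\in\R^{m-2}\times\R^2$,
\[
K_t\subset\{|x'|\le Lt,\ |x''|\le2\beta\}.
\]
Let $P=\{|x'|\le Lt+\beta,\ |x''|\le3\beta\}$ and $\Sigma=\{t\}\times\partial P$. For large $k$, every open $m$-ball of radius $\beta$ in the slice with center on $\Sigma$ lies in $E_k$.

Fix a unit vector $e\in\R^2$ and put $\psi(t,x',x'')=(t,x',3\beta e)$. This maps $\Sigma$ into a convex subset of $\Sigma$, so it is null-homotopic. Each $y\in\Sigma$ is joined to $\psi(y)$ within $\Sigma$ by a circular arc or a segment of length at most $10\beta$. We apply Lemma \ref{lem:morrey} to a bounded number of balls of radius $\beta$ along this path. Together with Lemma \ref{lem:link}, this gives
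\[
2^{-k}/\lambda_k\le\max_\Sigma|f-f\circ\psi|\le C\beta^{1-m/p}\,2^{k/p}.
\]
Letting $\beta$ decrease to $w(2^{1-k})$ proves \eqref{eq:wk}. \qed

\subsection{Thickening the cross-sections}
Here we consider Lipschitz families of compact convex sets with $K_0=\{0\}$, not necessarily increasing. Let $\mathbf S=(-1,1)\times\R^m$. Call two families $K,K^*$ \emph{equivalent} if there is a homeomorphism $\mathbf S\setminus K\to\mathbf S\setminus K^*$ which preserves $t$, is the identity for $t\le0$ and for large $|x|$, and is locally bi-Lipschitz with a uniform constant.

A radial stretching near the lateral boundary changes $R_0$ at will. Hence, for equivalent families, $\Y_K$ is a $(q,p)$-ball if and only if $\Y_{K^*}$ is one.

Fix a compactly supported smooth $\eta\colon\R\to[0,1]$ with $\eta=1$ on $[-L,L]$ and $|\eta'|\le1/(2L)$. We shall use two elementary equivalences.

\smallskip
\noindent(T) \emph{If $z(t)\in K_t$ is Lipschitz, then $K_t$ is equivalent to $K_t-z(t)$.} Use the map $x\mapsto x-\eta(|x|)z(t)$.

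\smallskip
\noindent(R) \emph{If $v\ge0$ is Lipschitz and $\overline B(0,v(t)/A)\subset K_t\subset\overline B(0,Av(t))$ with $A\ge1$, then $\overline B(0,v(t))$ is equivalent to $K_t$.} Let $\varrho(t,\omega)$ be the radial function of $K_t$. Where $v(t)>0$, convexity gives $|\nabla_\omega\varrho|\le Cv$, and the inclusion $K_s\subset(1+AL|t-s|/v(t))K_t$ gives $|\partial_t\varrho|\le C$. On each ray, map $(v,2Av]$ affinely onto $(\varrho,2Av]$, and use the identity elsewhere.

\begin{lemma}\label{lem:thick}
An increasing family $K_t$ is equivalent to an increasing family $K_t^*$ such that $\diam K_t^*\le2^m\diam K_t$ and $K_t^*$ contains a closed ball of radius $c\,w(t)$. Here $w$ refers to the original family.
\end{lemma}

\begin{proof}
Fix a coordinate vector $e_j$, and let $x'$ and $K_t'$ denote projections onto $e_j^\perp$. Put $\chi(t,x')=\dist(x',e_j^\perp\setminus K_t')$, and $\chi=0$ for $t\le0$. If $\mathsf h_t$ is the support function of $K_t'$, then
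\[
\chi(t,x')=\max\Big\{0,\ \min_{\nu\perp e_j,\,|\nu|=1}\big(\mathsf h_t(\nu)-\langle x',\nu\rangle\big)\Big\}.
\]
So $\chi$ is Lipschitz, nondecreasing in $t$, concave on $K_t'$, and at most $\frac12\diam K_t\le L$. Therefore
\[
\widetilde K_t=\{x+\tau e_j\colon x\in K_t,\ |\tau|\le\chi(t,x')\}
\]
is an increasing Lipschitz family of compact convex sets, and the diameters have at most doubled.

Both maps $(t,x)\mapsto(t,x\pm\chi(t,x')\eta(x_j)e_j)$ are bi-Lipschitz homeomorphisms of $\mathbf S$. On $\mathbf S\setminus K$ use the plus sign in $K+[0,\infty)e_j$ and the minus sign in $K-[0,\infty)e_j$; elsewhere $\chi=0$. These two sets are closed and intersect only in $K$. Thus one sign serves in a whole neighborhood of any point of $\mathbf S\setminus K$. On each line parallel to $e_j$ the resulting map is a bijection from the complement of $K_t$ onto that of $\widetilde K_t$. So $K$ and $\widetilde K$ are equivalent.

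Perform this operation for $j=1,\dots,m$ in succession, and call the result $K^*$. Fix $t$ with $w=w(t)>0$. By John's theorem \cite{Sc}, $K_t$ contains an ellipsoid, possibly degenerate, whose $m$-fold dilate about its center contains $K_t$. The second smallest semi-axis of this ellipsoid is at least $w/m$. Hence $K_t$ contains an $(m-1)$-dimensional disk of radius $w/m$.

Choose $j$ so that the unit normal $\nu$ of the disk has $|\nu_j|\ge m^{-1/2}$. The disk then contains the graph of an affine function of slope at most $\sqrt m$ over a ball of radius $m^{-3/2}w$ in $e_j^\perp$. At the $j$-th step, $\chi\ge\frac12m^{-3/2}w$ on the concentric ball of half that radius. After this step the section contains a ball of radius $c(m)w$.
\end{proof}

\subsection{The existence part of Theorem \ref{thm:convex}(a)}
Assume \eqref{eq:w}, so that $w>0$ on $(0,1]$. We show that $\Y_K$ is an $(n,\infty)$-ball. The plan is to map the exterior of a cone onto the exterior of $K$, allowing the inverse derivative to grow like a power of $1/w$. Lemma \ref{lem:squeeze} will absorb any such power.

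\smallskip
\emph{Step 1. Centering.} Take $K^*$ from Lemma \ref{lem:thick}, and let $z_k$ be the center of a closed ball of radius $c\,w(2^{-k})$ in $K^*_{2^{-k}}$. Define $z(t)$ by $z(0)=0$, $z(2^{-k})=z_{k+1}$ and linear interpolation. It is Lipschitz, since $|z_k|\le C2^{-k}$. By monotonicity and convexity, $\overline B(z(t),c\,w(t/4))\subset K_t^*$.

Apply (T) and denote the new family again by $K_t$, keeping the original function $w$. Put $a(t)=c'\int_0^tw(s/4)\,ds$ with $c'>0$ small. Then $a$ is Lipschitz and increasing, $a\le\frac12$, and $a(t)\ge\frac12c't\,w(t/8)$. Thus
\begin{equation}\label{eq:a}
\overline B(0,a(t))\subset K_t\subset\overline B(0,Lt),\qquad\big(1/a(2^{-k})\big)_{k\ge0}\in\ell_*^0 .
\end{equation}

\emph{Step 2. A regularized distance.} We use the construction of \cite{Li}. Extend $K_t$ constantly to $t<0$ and to $t>1$. The function $d(t,x)=\dist(x,K_t)$ is $(L+1)$-Lipschitz on $\R^n$ and convex in $x$. With a standard mollifier $\varphi\ge0$ supported in the unit ball, let
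\[
U(y,s)=\int_{\R^n}d\Big(y-\frac{s\,z}{4(L+1)}\Big)\varphi(z)\,dz,\qquad s\ge0 .
\]
This function is convex in $x$ and $\frac14$-Lipschitz in $s$. For $s>0$ it is smooth, with bounded first derivatives and second derivatives at most $C/s$. The equation $\sigma=U(y,\sigma)$ therefore defines a Lipschitz function $\sigma(y)$, smooth where $d>0$, with
\[
\tfrac34\sigma\le d\le\tfrac54\sigma,\qquad|D^2\sigma|\le C/\sigma .
\]
The sets $\{x\colon\sigma(t,x)\le s\}=\{x\colon U(t,x,s)\le s\}$ are convex.

Let $s=\sigma(t,x)>0$ and let $x_0\in K_t$ be nearest to $x$. Convexity gives
\[
|\nabla_xU(t,x,s)|\,d(t,x)\ge U(t,x,s)-U(t,x_0,s)\ge\tfrac34s .
\]
Since $\nabla_x\sigma=\nabla_xU/(1-\partial_sU)$, we conclude that $|\nabla_x\sigma|\ge12/25$.

\smallskip
\emph{Step 3. The gradient flow.} The field $V=\nabla_x\sigma/|\nabla_x\sigma|^2$ satisfies $|V|\le C$ and $|DV|\le C/\sigma$. For $\sigma_0=\sigma(t,x)>0$ let $X(t,x,s)$ solve
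\[
\partial_sX=V(t,X),\qquad X(t,x,\sigma_0)=x .
\]
Then $\sigma(t,X)=s$, and $X$ is defined and smooth for all $s>0$. We claim that
\begin{equation}\label{eq:flow}
|D_{t,x}X|\le\begin{cases}C\big(1+\log(\sigma_0/s)\big),&s\le\sigma_0,\\ C(s/\sigma_0)^C,&s\ge\sigma_0 .\end{cases}
\end{equation}
Let $\zeta(s)$ be the derivative of $X$ in a unit direction $(\tau,v)\in\R\times\R^m$. Differentiating the initial condition gives $|\zeta(\sigma_0)|\le C$, and
\[
\zeta'=D_xV\,\zeta+\tau\,\partial_tV .
\]
Gronwall's inequality gives the second bound in \eqref{eq:flow}.

The first bound rests on the familiar contractivity of inward normal motion through convex level sets. Differentiating $\sigma(t,X)=s$ gives $\langle\nabla_x\sigma,\zeta\rangle=-\tau\,\partial_t\sigma$, so the component of $\zeta$ normal to the level set is bounded. The tangential component $\zeta^\top$ satisfies
\[
\langle D_xV\,\zeta^\top,\zeta^\top\rangle=|\nabla_x\sigma|^{-2}D_x^2\sigma(\zeta^\top,\zeta^\top)\ge0,
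\]
because the sublevel sets are convex. Hence $\langle\zeta',\zeta\rangle\ge-C(1+|\zeta|)/s$, and so $\frac d{ds}\sqrt{1+|\zeta|^2}\ge-C/s$. Integration from $s$ to $\sigma_0$ completes the proof of \eqref{eq:flow}.

\smallskip
\emph{Step 4. From a cone to the cusp.} Put $b(t)=t\,a(t)^{4n}$. This is Lipschitz and at most $t/2$. For $0<t<1$ we define three homeomorphisms preserving $t$:
\[
\{|x|>t\}\xrightarrow{\ H_0\ }\{\sigma>t\}\xrightarrow{\ H_1\ }\{\sigma>b\}\xrightarrow{\ H_2\ }\{\sigma>0\}.
\]

The convex sets $\{x\colon\sigma(t,x)\le t\}$ lie between $\overline B(0,3t/4)$ and $\overline B(0,(L+2)t)$. They form a Lipschitz family, because $\sigma-t$ is Lipschitz and the flow has bounded speed. Let $H_0$ be the map (R) with $v(t)=t$. Write $\vartheta=(\sigma-t)/t$. A flow line of length at most $Ct\vartheta$ leads from a point of $\{\sigma>t\}$ to the level $\sigma=t$. Pulling it back by $H_0$, we find
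\begin{equation}\label{eq:theta}
\vartheta(H_0(t,x))\ge c\,(|x|-t)/t .
\end{equation}

Let $H_1$ be the identity where $\vartheta\ge1$. For $0<\vartheta\le1$ put
\[
H_1(t,x)=(t,X(t,x,s)),\qquad s=b+(2t-b)\vartheta .
\]
This moves the levels $\sigma\in(t,2t]$ onto the levels $s\in(b,2t]$, and $t\vartheta\le s\le\sigma$. The change of levels $(t,\sigma)\mapsto(t,s)$ and its inverse have bounded derivatives. By \eqref{eq:flow},
\begin{equation}\label{eq:H1}
|DH_1|\le C\log(e/\vartheta),\qquad|DH_1^{-1}|\le C(t/b)^C .
\end{equation}

Every sublevel set of $\sigma(t,\cdot)$ is convex and contains $\overline B(0,a)$. So $\langle x,\nabla_x\sigma\rangle\ge a|\nabla_x\sigma|\ge ca$. Consequently $(t,x/|x|,\sigma)$ are coordinates on $\{0<\sigma<2\}$, and the coordinate map and its inverse have derivatives at most $C/a(t)$. In these coordinates let $H_2$ replace $\sigma\in(b,2b]$ by $2(\sigma-b)$, and let it be the identity elsewhere. Then
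\begin{equation}\label{eq:H2}
|DH_2|\le Ca^{-2},\qquad|DH_2^{-1}|\le Ca^{-2}.
\end{equation}
A point is sent by $H_1$ into $\{\sigma\le2b\}$ only if $\vartheta\le b/t=a^{4n}$. At such a point $a^{-2}\le\vartheta^{-1/(2n)}$.

Let $H=H_2\circ H_1\circ H_0$, extended by the identity to $t\le0$. It is a locally bi-Lipschitz homeomorphism of $\mathbf S\setminus\{|x|\le t\}$ onto $\mathbf S\setminus K$, and it is the identity outside some cone $\{|x|\le A_1t\}$. By \eqref{eq:theta}--\eqref{eq:H2}, with the logarithm bounded by $C\vartheta^{-1/(4n)}$,
\[
|DH(t,x)|^n\le\Theta(t,x):=C\Big(1+\frac{\max\{t,0\}}{|x|-t}\Big)^{3/4}.
\]
The function $\Theta$ is homogeneous of degree zero and integrable over $\mathbb S^{n-1}\cap\{|x|>t\}$. Moreover, $|DH^{-1}|\le Ca(t)^{-N}$ in the cone $\{|x|\le A_1t\}$, for some constant $N>0$.

\smallskip
\emph{Step 5. Squeezing.} By \eqref{eq:a}, the sequence $\lambda_k=a(2^{-k})^{-N}$, $k\ge0$, lies in $\ell_*^0$. Take $S$ from Lemma \ref{lem:squeeze} with $q=n$ and $A=2(1+A_1)$. For large $R_0$, the map $S$ preserves
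\[
\X=\{|x|<R_0,\ -1<t<\min\{|x|,1\}\},
\]
and $h=H\circ S^{-1}$ maps $\X$ onto $\Y_K$.

The inverse $f=S\circ H^{-1}$ equals $S$ outside the cone. If $y$ lies in the cone and $2^{-k}<t\le2^{1-k}$, then $|H^{-1}(y)|\le A2^{-k}$, so $|Df(y)|\le C\lambda_k^{-1}a(t)^{-N}\le C$. Thus $Df$ is bounded.

Finally, $S$ preserves directions, so $|Dh|^n\le\Theta\,|DS^{-1}|^n$. The first factor is an integrable function of the direction. The second is a locally integrable radial function. Integration in polar coordinates gives $h\in\W^{1,n}(\X,\R^n)$. \qed

\subsection{Proof of Theorem \ref{thm:convex}(b)}
For $n=3$ we have $\diam K_t\le2w(t)$. So the set $K_t^*$ of Lemma \ref{lem:thick} has diameter at most $8w(t)$ and contains a disk of radius $c\,w(t)$. Let $z(t)$ be its Steiner point. The Steiner point is Lipschitz in the Hausdorff metric, commutes with similarities and lies in the relative interior of the set \cite{Sc}. By scaling and Blaschke's selection theorem,
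\[
\overline B(z(t),c'w(t))\subset K_t^*\subset\overline B(z(t),8w(t))
\]
with $c'>0$ independent of $t$. By (T) and (R), the family $K_t$ is equivalent to $\overline B(0,w(t))$.

The cylinder with this round cusp removed has a chord-arc meridian. For $R_0\ge1$, the proof of \eqref{eq:Mk} applies to it unchanged with $u=w$. The remaining terms $M_k$, $k\le0$, are finite whenever $w>0$ on $(0,1]$. Theorem \ref{thm:rev} therefore gives the same criterion as it gave for $\BB_w$ in Section \ref{sec:main}. \qed

\end{document}
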